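\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gr}{\mathfrak{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator\FSym{FSym}
\DeclareMathOperator\FAlt{FAlt}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Core{Core}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not*}{Notation}

\begin{document}
\title{Invariable generation and the space of marked groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is invariably generated (IG) if it is not covered by the conjugates of a proper subgroup. Cox asked whether the IG groups, and the finitely invariably generated (FIG) groups, can be described. We determine the exact complexity of both classes in the space of marked groups: FIG is $\mathbf\Sigma^0_3$-complete and IG is complete coanalytic. So there is no Borel criterion for being IG. This remains true among residually finite elementary amenable groups, among torsion groups of intermediate growth, and among torsion-free simple Kazhdan groups.

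It follows that the IG groups cannot be built from any analytic family by extensions, quotients and restricted direct products. It also follows that there is no Borel criterion for when IG passes to subgroups of finite index, or for when IG implies FIG.
\end{abstract}
\maketitle

\section{Introduction}
A subset $S$ of a group $G$ \emph{invariably generates} $G$ if every subgroup containing a conjugate of each element of $S$ equals $G$. The group is IG if it has such a subset, and FIG if it has a finite one. Call a subgroup \emph{conjugacy complete} if it meets every conjugacy class. Then $G$ is IG exactly when it has no proper conjugacy complete subgroup, or equivalently when each transitive action on two or more points has a fixed-point-free element. Finite groups and abelian groups are IG, and Wiegold \cite{Wiegold1} showed that the class is closed under extensions and restricted direct products. It is clearly closed under quotients. Kantor, Lubotzky, and Shalev \cite{KLS} proved that a finitely generated linear group is FIG if and only if it is virtually soluble. Many other families have since been examined, including convergence groups \cite{Gel}, Thompson's groups \cite{GGJ}, wreath products \cite{CoxWreath}, branch groups \cite{CT}, and groups of homeomorphisms \cite{NPT}.

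Minasyan \cite{Min3} and Goffer and Lazarovich \cite{GL} showed that IG need not pass to a subgroup of finite index, and that a finitely generated IG group need not be FIG. In his paper on the Houghton groups, Cox \cite{Cox} responded by asking for a description of the classes of FIG and IG groups. He singled out three parts of this problem, which we paraphrase.
\begin{enumerate}
\item[(Q1)] In which classes of groups do FIG or IG pass to finite index subgroups?
\item[(Q2)] In which classes are the finitely generated IG groups all FIG?
\item[(Q3)] Can the remaining groups be characterised?
\end{enumerate}
We show that, in a precise sense, neither the IG groups nor the groups in (Q3) admit a description. Our setting is the usual one for such statements, as in \cite{WW, BK, Yumak}, and \cite{Kechris} is a reference for the descriptive set theory.

\begin{not*} Let $\G_m$ be the space of marked groups on $m$ generators, that is, the set of normal subgroups of the free group $F_m$ with the topology inherited from $\{0,1\}^{F_m}$.
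\end{not*}

Any property expressed by countable conjunctions and disjunctions of relations, with quantifiers over group elements, defines a Borel subset of $\G_m$. Amenability, residual finiteness, and simplicity are examples. Since finitely many given words generate on an open subset of $\G_m$, the FIG groups form a $\mathbf\Sigma^0_3$ (that is, $G_{\delta\sigma}$) set. The definition of IG quantifies over all subgroups, so the IG groups form a coanalytic set. Neither bound can be improved.

\begin{theorem}\label{thmA} Let $m\ge2$. In $\G_m$ the set of FIG groups is $\mathbf\Sigma^0_3$-complete, and the set of IG groups is complete coanalytic. In particular, the set of IG groups is not Borel.
\end{theorem}

\begin{not*} Let $\N:=\{1,2,\ldots\}$. A \emph{node} is a finite sequence in $\N$. We write $|\sigma|$ for its length, $\sigma|k$ for its initial segment of length $k$, $\sigma\le\tau$ if $\sigma$ is an initial segment of $\tau$, and $\sigma\wedge\tau$ for the longest common initial segment. Fix a computable bijection $\nu$ from the nodes to $\N$ with $\nu(\sigma)<\nu(\tau)$ whenever $\sigma<\tau$. A \emph{tree} is a non-empty set of nodes closed under initial segments. A \emph{branch} is an infinite sequence whose finite initial segments all lie in the tree, and a tree without branches is \emph{well-founded}.
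\end{not*}

The well-founded trees form a complete coanalytic set \cite[32.B]{Kechris}. Let $T_*$ consist of $\emptyset$ and the nodes whose length is at most their first entry. This tree is well-founded and has nodes of every length. Call a tree \emph{full} if it contains $T_*$ and each of its nodes has either all or none of its children. Adjoining to a tree $T_*$ and all children of its nodes is a continuous, computable operation that produces a full tree with the same branches. So from now on \emph{$T$ always denotes a full tree}.

One might hope for a description of the IG groups within a smaller class. The next theorem rules this out for three very different classes.

\begin{theorem}\label{thmB} For each of the following classes there is a Borel map $T\mapsto G_T$, with values marked groups in that class, such that $G_T$ is IG if and only if $T$ is well-founded:
\begin{enumerate}[i)]
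\item residually finite groups that are (locally finite)-by-$\Z^2$;
\item torsion groups of intermediate growth;
\item torsion-free simple groups with Kazhdan's property (T).
\end{enumerate}
\end{theorem}

The groups in (i) are relatives of the Houghton group $H_3$, which is also (locally finite)-by-$\Z^2$. We know of no earlier example of a group of subexponential growth that is not IG. Part (iii) follows from the next theorem by taking $K$ to be a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$.

\begin{theorem}\label{thmC} Let $K$ be a non-cyclic torsion-free hyperbolic group. There are continuous maps $T\mapsto\Gamma_T$ and $T\mapsto G_T$ into $\G_2$ such that:
\begin{enumerate}[i)]
\item $\Gamma_T$ is torsion-free and is invariably generated by two elements;
\item $G_T$ has index $2$ in $\Gamma_T$, and is a simple quotient of $K$;
\item $G_T$ is not FIG, and it is IG if and only if $T$ is well-founded.
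\end{enumerate}
\end{theorem}

Being non-Borel does not by itself exclude a description by closure operations: the elementary amenable groups have one, and are not Borel \cite{WW}. Part (ii) of our last theorem excludes this too, and part (i) concerns (Q1)--(Q3).

\begin{theorem}\label{thmD}\leavevmode
\begin{enumerate}[i)]
\item The FIG groups all of whose finite index subgroups are IG form a complete coanalytic subset of $\G_2$. So do the IG groups that are not FIG.
\item Let $\mathcal B$ be an analytic family of countable IG groups. Then some finitely generated simple IG group cannot be obtained from $\mathcal B$ by repeatedly taking extensions, quotients, restricted direct products, and finite index overgroups.
\item Deciding whether a finitely generated group is IG, given an algorithm for its word problem, is $\Pi^1_1$-complete, even for the groups in Theorem \ref{thmB}(i). One of these groups has soluble word problem and is not IG, yet has no hyperarithmetical proper conjugacy complete subgroup.
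\end{enumerate}
\end{theorem}

Sections 2, 3, and 4 deal with the three classes in turn, and Section 5 completes the proofs of Theorems \ref{thmA} and \ref{thmD}. We do not know whether IG is $\Pi^1_1$-complete for finite presentations. Throughout, groups act on the right, $g^h:=h^{-1}gh$, and $\FSym(X)$ and $\FAlt(X)$ are the finitary symmetric and alternating groups on $X$.

\section{Invariable generation of groups built from cycles}
We start with two general criteria. Subgroups of a countable group $F$ are topologised as points of $\{0,1\}^F$.

\begin{lem}\label{scattered} Let $F$ be a countable group and $\mathcal S$ a countable compact set of subgroups of $F$ that is closed under conjugation. If $F/\Core(S)$ is IG for every $S\in\mathcal S$, then $F/\bigcap\mathcal S$ is IG.
\end{lem}
\begin{proof} For $\mathcal C\subseteq\mathcal S$ let $K(\mathcal C):=\bigcap\mathcal C$, where $K(\emptyset):=F$. Let $H$ be a conjugacy complete subgroup of $F$ containing $K(\mathcal S)$. Consider the closed, conjugation invariant sets $\mathcal C\subseteq\mathcal S$ with $K(\mathcal C)\le H$. For a chain $(\mathcal C_\alpha)$ of these, compactness gives $K(\bigcap\mathcal C_\alpha)=\bigcup K(\mathcal C_\alpha)$. So there is a minimal such set $\mathcal C$, and it suffices to show that it is empty.

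If not, then $\mathcal C$, being countable and compact, has an isolated point $S$. Removing the conjugates of $S$ leaves a closed invariant set $\mathcal C'$. Let $A:=K(\mathcal C')$ and $B:=\Core(S)$, so that $A\cap B=K(\mathcal C)\le H$. Since $F/B$ is IG, we have $F=BH$. Thus each $a\in A$ has a conjugate $a^b\in H$ with $b\in B$. But $a^{-1}a^b\in A\cap B\le H$, and so $a\in H$. Hence $K(\mathcal C')\le H$, which contradicts minimality.
\end{proof}

The second criterion extends the fact that the Houghton groups $H_n$, $n\ge2$, are IG \cite{Wiegold2, Cox}. As in those papers, the proof compares a translation with its finitary perturbations.

\begin{lem}\label{houghton} Let $X$ be infinite and $\FSym(X)\le L\le\Sym(X)$, where $L/\FSym(X)$ is IG. Suppose, for some $t\in L$, that only finitely many points lie in finite orbits of $t$. Then $L$ is IG.
\end{lem}
\begin{proof} Let $N:=\FSym(X)$ and let $H\le L$ be conjugacy complete. Then $L=NH$, so every element of $L$ has an $N$-conjugate in $H$. Multiplying $t$ by transpositions that splice its finite orbits into an infinite one, we may assume that $t$ has no finite orbits. After conjugating, we may also assume that $t\in H$.

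Let $H_0:=\langle H\cap tN\rangle$. If $p$ and $p'$ lie in different $t$-orbits, then $t(p\;p')$ has an orbit containing $pt^{-k}$ and $p't^k$ for all large $k$. The same is true of its $N$-conjugate in $H$. Hence $H_0$ is transitive.

Write $p\sim q$ if $p=q$ or $(p\;q)\in H$. This is an $H$-invariant equivalence relation. Since $H$ is transitive and contains a transposition, no class is a singleton. The element $t(p\;\,pt)$ fixes $p$ and has no other finite orbit. Let $s\in H$ be an $N$-conjugate of it, and let $C$ be the class of the fixed point of $s$. Then $C$ is $s$-invariant, so contains an infinite $s$-orbit, and so contains $\{qt^k:k\ge0\}$ for some $q$. Each element of $H\cap tN$ sends $qt^k$ to $qt^{k+1}$ for large $k$, and therefore preserves $C$. As $H_0$ is transitive, $C=X$. Thus $N\le H$ and $H=L$.
\end{proof}

\begin{rem}\label{subseq} In a well-founded tree, every sequence of nodes has a subsequence that is constant, or whose terms pass through pairwise distinct children of a single node. Otherwise we could keep moving to a child through which infinitely many terms pass, and so find a branch.
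\end{rem}

\begin{not*} Let $F$ be free on $x,y,c,d,e$, and view $x,y$ also as a basis of $\Z^2$. Fix a computable sequence $\chi_1,\chi_2,\ldots$ of epimorphisms $\Z^2\to\Z$ in which every ordered pair of epimorphisms occurs as two consecutive terms. Let $\|\chi\|:=\max\{|\chi(x)|,|\chi(y)|\}$.

For a node $\rho$ of length $k\ge1$, let $M:=\|\chi_k\|\nu(\rho)$ and let $C_\rho:=\Z/3M\Z$, where $x$ and $y$ act by adding $\chi_k(x)$ and $\chi_k(y)$. We call $0$, $M$, and $2M$ the \emph{entrance}, the \emph{exit}, and the \emph{test point} of $C_\rho$. In the Schreier graph of $C_\rho$, these are at least $\nu(\rho)$ apart. For every node $\rho$ we also take a point $h_\rho$, called a \emph{hub}, which is fixed by $x$ and $y$.
\end{not*}

\begin{defn} For a finite or infinite sequence $\sigma$ in $\N$, let
\[X_\sigma:=\{h_\emptyset\}\sqcup C_{\sigma|1}\sqcup\{h_{\sigma|1}\}\sqcup C_{\sigma|2}\sqcup\{h_{\sigma|2}\}\sqcup\cdots.\]
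We make $X_\sigma$ a transitive $F$-set as follows. The element $c$ swaps $h_\emptyset$ with the entrance of $C_{\sigma|1}$. For every $k\ge1$, the element $d$ swaps the exit of $C_{\sigma|k}$ with $h_{\sigma|k}$, and $e$ swaps $h_{\sigma|k}$ with the entrance of $C_{\sigma|k+1}$. These swaps are made whenever the points exist, and $c,d,e$ fix all other points. Let $G_T$ be the image of $F$ in $\prod_{\sigma\in T}\Sym(X_\sigma)$.
\end{defn}

Each $X_\sigma$ with $\sigma\in T$ is finite, so $G_T$ is residually finite.

\begin{lem}\label{chainnot} If $T$ has a branch, then $G_T$ is not IG.
\end{lem}
\begin{proof} Let $\beta$ be a branch. A word that moves a point of $X_\beta$ also moves a point of $X_{\beta|k}$ for large $k$, so $G_T$ acts on $X_\beta$. Let $w\in F$, and let $v\in\Z^2$ record its exponent sums in $x$ and $y$. Choose $k>|w|$ with $\chi_k(v)=0$. Since $\nu(\beta|k)>|w|$, the path labelled $w$ from the test point of $C_{\beta|k}$ meets neither the entrance nor the exit. So $w$ fixes the test point. Hence this transitive action has no fixed-point-free element.
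\end{proof}

For the converse we need the limits of the $X_\sigma$. By a \emph{piece} we mean a transitive $\Z^2$-set. A piece is \emph{attached} to a hub by a generator if that generator swaps the hub with one point of the piece. Consider the following types of $F$-set:
\begin{enumerate}[(a)]
\item $X_\sigma$, for a node $\sigma$;
\item $X_\sigma$ with an infinite piece attached to $h_\sigma$, by $c$ if $\sigma=\emptyset$ and by $e$ otherwise;
\item a hub with one infinite piece attached by $d$, and at most one attached by $e$;
\item an infinite piece on which $c,d,e$ act trivially.
\end{enumerate}
Up to isomorphism there are countably many of these.

\begin{lem}\label{types} The permutation group $L$ induced by $F$ on any of these sets $X$ is IG.
\end{lem}
\begin{proof} In type (a) the group is finite, and in type (d) it is abelian. In type (b), $c$ is a transposition moving $h_\emptyset$, while $\langle x,y,d,e\rangle$ fixes $h_\emptyset$ and is transitive on the other points. In type (c), the $\langle x,y\rangle$-conjugates of $d$ and $e$ include all transpositions moving the hub. So in both cases $\FSym(X)\le L$, and the quotient is abelian. There are at most two infinite pieces, and the kernel of $\Z^2$ on each is cyclic. Hence some $t\in\Z^2$ acts on them without finite orbits, and Lemma \ref{houghton} applies.
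\end{proof}

\begin{lem}\label{chainyes} If $T$ is well-founded, then $G_T$ is IG.
\end{lem}
\begin{proof} Let $\mathcal S$ be the closure of the set of stabilisers in $F$ of points of the $X_\sigma$, $\sigma\in T$. Then $G_T=F/\bigcap\mathcal S$. By Lemmas \ref{scattered} and \ref{types}, it is enough to show that any limit of pointed Schreier graphs $(X_{\sigma_i},p_i)$, with $\sigma_i\in T$, has one of the types (a)--(d). We pass to subsequences freely.

Suppose that the distance from $p_i$ to $h_\emptyset$ is bounded. If $\sigma_i$ is constant, the limit has type (a). Otherwise, by Remark \ref{subseq}, the $\sigma_i$ pass through distinct children $\rho_i$ of a node $\sigma$. Then $\nu(\rho_i)\to\infty$, so the exit of $C_{\rho_i}$ goes to infinity and the limit has type (b).

Suppose instead that this distance tends to infinity. If $\nu(\rho)$ is bounded, then so is the distance from $h_\emptyset$ to any point of $C_\rho$. So $\nu(\rho)\to\infty$ for the pieces $C_\rho$ within a fixed distance of $p_i$. The limit therefore has at most one hub, and its other pieces are infinite. It has type (c) or (d).
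\end{proof}

\begin{lem}\label{effective} There is an algorithm that decides whether $w\in F$ is trivial in $G_T$ by asking finitely many questions of the form `is $\sigma\in T$?'. In particular, $T\mapsto G_T$ is continuous. Moreover, $G_T$ is (locally finite)-by-$\Z^2$.
\end{lem}
\begin{proof} Let $r:=|w|$, and call a node $\rho$ \emph{small} if $\nu(\rho)\le2r$. Let $\Z_\chi$ be the piece $\Z$, with $\Z^2$ acting through the epimorphism $\chi$. Consider the following $F$-sets:
\begin{itemize}
\item $X_\sigma$, for small $\sigma\in T$;
\item $X_\sigma$ with $\Z_{\chi_{|\sigma|+1}}$ attached as in (b), for small $\sigma$ having children in $T$;
\item the sets of types (c) and (d) whose infinite pieces have the form $\Z_\chi$.
\end{itemize}
Each is a limit of pointed sets $X_\tau$ with $\tau\in T$. For the second kind, this is because all children of $\sigma$ lie in $T$. For the third, it follows from $T_*\subseteq T$ and the choice of the $\chi_k$. Conversely, every ball of radius $r$ in any $X_\tau$, $\tau\in T$, occurs in one of these sets, since the entrance and exit of $C_\rho$ are more than $2r$ apart unless $\rho$ is small. So $w$ is trivial in $G_T$ exactly when it acts trivially on all of them. In the third kind, a ball of radius $r$ depends on $\chi$ only through the vectors of length at most $2r$ in $\ker\chi$, so we need only consider $\|\chi\|\le2r+1$. This leaves a computable finite list of balls to check.

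As $G_T$ acts on each $\Z_\chi$, the exponent sums define an epimorphism $G_T\to\Z^2$. Its kernel is generated by the $\langle x,y\rangle$-conjugates of $c,d,e$. Consider the subgroup generated by the conjugates under words of length at most $r$. Each generator is a product of transpositions, each of which swaps a hub with a point within distance $r$ of an adjacent entrance or exit. These neighbourhoods of the entrance and exit of $C_\rho$ are disjoint unless $\rho$ is small. So the orbits of this subgroup on the $X_\tau$ have uniformly bounded size. Being finitely generated, it is finite.
\end{proof}

Lemmas \ref{chainnot}, \ref{chainyes}, and \ref{effective} prove Theorem \ref{thmB}(i).

\section{Invariable generation for groups of intermediate growth}
Let $\Gr$ be the first Grigorchuk group, and let $X$ be the $\Gr$-orbit of the ray $1^\infty$. The group $\Gr$ is a torsion group of intermediate growth, and it is IG by \cite[Cor.~2.7]{KLS}. We use the following construction of Bartholdi and Erschler. It combines Section 4.2, Lemma 6.1 and its proof, and Corollary 6.3 of \cite{BE}.

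\begin{thm}\label{BE} Let $B$ be a locally finite group generated by involutions $b_1,b_2,\ldots$. There are distinct points $x_1,x_2,\ldots\in X$ with the following properties. Define $f\colon X\to B$ by $f(x_i):=b_i$ and $f(x):=1$ elsewhere, and let $W:=\langle f,\Gr\rangle\le B^X\rtimes\Gr$. Then $W$ has subexponential growth and contains $\bigoplus_X[B,B]$. Also, each $g\in\Gr$ satisfies $x_ig=x_j$ for only finitely many pairs $i\ne j$.
\end{thm}

\begin{not*} Take one copy of $\FSym(\N)$ for each node $\tau$. For a node $\sigma$, let $b_\sigma$ be the element of their Cartesian product whose $\tau$-coordinate is $(|\sigma|+1\;\;|\sigma|+2)$ if $\tau\ge\sigma$, and is trivial otherwise. Let $B$ be generated by the $b_\sigma$, and let $B_T$ be its projection to the coordinates in $T$.
\end{not*}

Finitely many of the $b_\sigma$ have all their coordinates in a single finite symmetric group, so $B$ is locally finite. Let $W$ be given by Theorem \ref{BE}, and let $W_T$ be its image in $B_T^X\rtimes\Gr$. This lies between $W$ and $\Gr$ as a quotient, so has intermediate growth. For a given word, the set of $T$ for which it is trivial in $W_T$ is closed, so $T\mapsto W_T$ is Borel.

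The group $W$ is also a torsion group. Indeed, any element has a power $\psi\in B^X$, and there is an $\ell$ such that each value of $\psi$ is a product of at most $\ell$ of the $b_\sigma$. Every coordinate of every value then moves at most $2\ell$ points, so $\psi^{(2\ell)!}=1$.

\begin{lem}\label{growthyes} If $T$ is well-founded, then $W_T$ is IG.
\end{lem}
\begin{proof} Let $A:=[B_T,B_T]$, and for $\tau\in T$ let $A_\tau$ be the kernel of the $\tau$-coordinate on $A$. Each $A_\tau$ has finite index in $A$, and $\bigcap A_\tau=1$. If nodes $\tau_i$ pass through distinct children of $\sigma$, then each $b_\rho$ has the same coordinate at $\tau_i$ as at $\sigma$ for large $i$, so $A_{\tau_i}\to A_\sigma$. By Remark \ref{subseq} the set $\{A_\tau:\tau\in T\}$ is compact. So $A$ is IG by Lemma \ref{scattered}, and hence so is $\bigoplus_XA\trianglelefteq W_T$.

The kernel of $W_T\to\Gr$ is generated by the $\Gr$-conjugates of the image of $f$. Given two of these, at all but finitely many points of $X$ their values are equal or one is trivial. So they commute modulo $\bigoplus_XA$. Thus $W_T/\bigoplus_XA$ is an extension of an abelian group by $\Gr$, and $W_T$ is IG.
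\end{proof}

The next lemma uses the idea behind the actions of torsion type in \cite{CoxWreath}.

\begin{lem}\label{growthnot} If $T$ has a branch, then $W_T$ is not IG.
\end{lem}
\begin{proof} Let $\beta$ be a branch. The coordinate of an element of $B_T$ at $\beta|k$ is eventually constant, and this gives an epimorphism $B_T\to\FSym(\N)$. It sends $b_{\beta|k}$ to $(k+1\;\;k+2)$ and the other generators to $1$. Let $\overline W\le\FSym(\N)^X\rtimes\Gr$ be the resulting quotient of $W_T$. It acts on $X\times\N$ and contains $D:=\bigoplus_X\FAlt(\N)$. The stabiliser $H$ of the set $X\times\{1\}$ is a proper subgroup of $\overline W$.

Let $w\in\overline W$ have image $g\in\Gr$. Only one value of the image of $f$ moves $1$, so $w$ sends $(x,1)$ to $(xg,1)$ for all but finitely many $x$. Each orbit $O$ of $g$ is finite. For $x\in O$, the permutation of $\{x\}\times\N$ induced by $w^{|O|}$ is finitary, so has a fixed point. The $w$-orbit of this point meets each fibre over $O$ exactly once. For all but finitely many $O$ we can take this orbit to be $O\times\{1\}$. The union of these orbits is $w$-invariant and is the image of $X\times\{1\}$ under an element of $D$. Hence $w$ is conjugate into $H$.
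\end{proof}

This proves Theorem \ref{thmB}(ii).

\section{Invariable generation for simple groups and their finite extensions}
We now prove Theorem \ref{thmC}. As in \cite{Min3, GL}, our groups are limits of hyperbolic groups, built with the small cancellation theory of Ol'shanskii \cite{Olsh}. Those papers protect one subgroup, or a sequence of subgroups, while forcing others to become the whole group. Our use of parity is modelled on \cite{Min3}. The new feature is that the protected subgroups form a tree and intersect according to it.

\begin{not*} Write $B\preccurlyeq H$ if some finite index subgroup of $B$ is conjugate into $H$.
\end{not*}

We often use that, in a torsion-free group, finite index subgroups of a non-cyclic subgroup are non-cyclic. We need two results of Minasyan. The first is \cite[Thms.~1, 3]{Min1}, in the form given in \cite[Thms.~2.6, 2.7]{Min3}. The second follows from \cite[Prop.~1]{Min2}; see also \cite[Thm.~7.11]{BB}.

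\begin{thm}\label{quot} Let $L$ be a torsion-free hyperbolic group, and let $Q$ be the union of quasiconvex subgroups $Q_1,\ldots,Q_k$. Let $F\le L$ be non-cyclic with $F\not\preccurlyeq Q_j$ for all $j$, and let $u_1,\ldots,u_n\in L$. Then there exist $w_1,\ldots,w_n\in F$ such that the quotient map $\eta\colon L\to\overline L:=L/\langle\langle u_1w_1,\ldots,u_nw_n\rangle\rangle$ satisfies:
\begin{enumerate}[i)]
\item $\overline L$ is torsion-free and hyperbolic;
\item $\eta$ is injective on $Q$, and each $\eta(Q_j)$ is quasiconvex;
\item elements of $Q$ with conjugate images are conjugate in $L$, and $C_{\overline L}(\eta(q))=\eta(C_L(q))$ for all $q\in Q$.
\end{enumerate}
\end{thm}

The two parts of (iii) together say: if $p,q\in Q$ and $\eta(p)^{\bar z}=\eta(q)$, then $p^z=q$ for some $z\in\eta^{-1}(\bar z)$.

\begin{thm}\label{pointwise} Let $H$ be a quasiconvex subgroup of a hyperbolic group, and let $B$ be a subgroup each element of which is conjugate into $H$. Then $B\preccurlyeq H$.
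\end{thm}

\begin{not*} Let $\Gamma_0:=K*\langle a\rangle$, where $a$ has infinite order, and fix $b\in K\setminus\{1\}$. Define a parity homomorphism $\Gamma_0\to\Z/2\Z$ by making $K$ even and $a$ odd. Let $g_1,g_2,\ldots$ list the even elements of $\Gamma_0$. Elements and subgroups keep their names under the homomorphisms below.
\end{not*}

\begin{defn} A \emph{stage} consists of the following. First, a torsion-free hyperbolic group $\Gamma$ with a parity homomorphism, whose kernel we call $N$, and a parity preserving homomorphism $\Gamma_0\to\Gamma$. Second, a finite tree $U$. Third, for each $\sigma\in U$, a quasiconvex subgroup $H_\sigma\le N$ and an element $r_\sigma\in N$, where $H_\emptyset=1$ and $r_\emptyset=b$. We require, for all $\sigma,\tau\in U$, that:
\begin{enumerate}[(S1)]
\item $H_\sigma\le H_\tau$ if $\sigma\le\tau$, and $H_\sigma$ contains $N$-conjugates of $g_1,\ldots,g_{|\sigma|}$;
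\item if $B$ is non-cyclic, $B\preccurlyeq H_\sigma$, and $B\preccurlyeq H_\tau$, then $B\preccurlyeq H_{\sigma\wedge\tau}$;
\item $H_\sigma\cap H_\sigma^z$ is cyclic for every odd $z$;
\item $r_\sigma^i$ is not conjugate into $H_\sigma$ for any $i\ne0$;
\item $a^i$ is not conjugate to $b^j$ for any $i,j\ne0$.
\end{enumerate}
\end{defn}

Clearly $\Gamma_0$ is a stage, with $U=\{\emptyset\}$.

\begin{lem}\label{big} In any stage, let $F$ be either a non-cyclic subgroup normalised by an odd element, or a non-trivial normal subgroup of $N$. Then $F$ is non-cyclic, and $F\not\preccurlyeq H_\sigma$ for all $\sigma\in U$.
\end{lem}
\begin{proof} Suppose that an odd element $z$ normalises $F$, and that $F_0\le H_\sigma^u$ has finite index in $F$. Then $F_0\cap F_0^z$ has finite index in $F$ and lies in $H_\sigma^u\cap H_\sigma^{uz}$. This is cyclic by (S3), because $uzu^{-1}$ is odd. So $F$ is cyclic.

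In the second case, $N$ is non-cyclic by (S5), and the limit set of $F$ is all of $\partial\Gamma$. So $F$ is non-cyclic. A quasiconvex subgroup with this limit set has finite index (see \cite{KS}), whereas $H_\sigma$ has infinite index by (S4).
\end{proof}

We have two ways of passing to a new stage. In both, the old subgroups $H_\sigma$ and elements $r_\sigma$ are replaced by their images.

\begin{lem}\label{absorb} In a stage, let $F\le N$ be non-cyclic with $F\not\preccurlyeq H_\sigma$ for all $\sigma\in U$. Let $V\subseteq N$ and $E\subseteq\Gamma\setminus\{1\}$ be finite. Then there is a parity preserving epimorphism $\eta$ onto a stage with tree $U$, such that $\eta(V)\subseteq\eta(F)$ and $1\notin\eta(E)$.
\end{lem}
\begin{proof} Apply Theorem \ref{quot} with $V=\{u_1,\ldots,u_n\}$. For $Q$ take the union of the $H_\sigma$ and the cyclic subgroups generated by $a$, by each $r_\sigma$, and by each element of $E$. The relators are even, so parity descends. Condition (S1) is clear, and (S4) and (S5) follow from Theorem \ref{quot}(iii).

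For (S2), we may conjugate and pass to a finite index subgroup, and so consider a non-cyclic group $\eta(B)$, with $B\le H_\sigma$, that is conjugate into $\eta(H_\tau)$. Then each element of $B$ is conjugate into $H_\tau$ in $\Gamma$. By Theorem \ref{pointwise}, $B\preccurlyeq H_\tau$. Hence $B\preccurlyeq H_{\sigma\wedge\tau}$, and so $\eta(B)\preccurlyeq\eta(H_{\sigma\wedge\tau})$.

For (S3), let $\bar z$ be odd and write $\eta(H_\sigma)\cap\eta(H_\sigma)^{\bar z}=\eta(B)$, where $B\le H_\sigma$. By Theorem \ref{quot}(iii), each element of $B$ lies in $H_\sigma^z$ for some odd $z$, and so is $N$-conjugate into $H_\sigma^a$. Now apply Theorem \ref{pointwise} in the hyperbolic group $N$. It shows that a finite index subgroup of $B$ lies in $H_\sigma\cap H_\sigma^{au}$ for some $u\in N$. So $B$ is cyclic.
\end{proof}

\begin{lem}\label{leaf} In a stage, let $\tau\notin U$ be a child of $\rho\in U$, and let $E\subseteq\Gamma\setminus\{1\}$ be finite. Then there is a parity preserving epimorphism $\eta$ onto a stage with tree $U\cup\{\tau\}$, such that $1\notin\eta(E)$.
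\end{lem}
\begin{proof} Let $L:=\Gamma*\langle s\rangle$, where $s$ is even and of infinite order. Set $g:=g_{|\tau|}$, $H_\tau:=\langle H_\rho,g^s\rangle$, and $r_\tau:=s$. We first show that this makes $L$ a stage.

By normal forms, $H_\tau=H_\rho*\langle g^s\rangle$, and word length in $L$ is additive over the syllables of this decomposition. So $H_\tau$ is undistorted, and hence quasiconvex. Condition (S1) is clear. Since $\Gamma$ is malnormal in $L$, conditions (S2)--(S5) still hold for the nodes in $U$. Condition (S4) holds for $\tau$ because the exponent sum of $s$ vanishes on $H_\tau$.

View $L$ as an HNN extension of $\Gamma$ over the trivial group. In its Bass--Serre tree, let $\varepsilon$ be the edge joining the vertices with stabilisers $\Gamma$ and $\Gamma^s$. The $H_\tau$-translates of $\varepsilon$ form a subtree $Y$, and the vertex stabilisers of $H_\tau$ on $Y$ are the $H_\tau$-conjugates of $H_\rho$ and of $\langle g^s\rangle$. A subgroup of $H_\tau$ that fixes a vertex also fixes the nearest vertex of $Y$. Therefore:
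\begin{equation}\tag{$*$}\label{ell}
\text{a non-cyclic subgroup of $H_\tau$ fixing a vertex is $H_\tau$-conjugate into $H_\rho$.}
\end{equation}

For (S2), let $B$ be non-cyclic with $B\preccurlyeq H_\tau$ and $B\preccurlyeq H_\sigma$, where $\sigma\in U$. A finite index subgroup of $B$ fixes a vertex, so $B\preccurlyeq H_\rho$ by \eqref{ell}. Hence $B\preccurlyeq H_{\sigma\wedge\rho}=H_{\sigma\wedge\tau}$.

For (S3), let $z$ be odd, so that $z\notin H_\tau$. As $L$ acts freely on edges, $Y$ and $Yz$ have no edge in common. The group $B:=H_\tau\cap H_\tau^z$ preserves both subtrees, so it fixes their common vertex or the path joining them. If $B$ were non-cyclic, then \eqref{ell} would give $B\le H_\rho^h\cap H_\rho^{h'z}$ for some $h,h'\in H_\tau$. Since $h'zh^{-1}$ is odd, this contradicts (S3) for $\rho$.

So $L$ is a stage. The even subgroup $N$ of $\Gamma$ is non-cyclic and normalised by $a$. By Lemma \ref{big}, we can apply Lemma \ref{absorb} to $L$ with $F:=N$ and $V:=\{s\}$. The restriction to $\Gamma$ of the resulting map is surjective, as required.
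\end{proof}

We can now construct the groups. List the finitely generated subgroups of $\Gamma_0$ as $K_1,K_2,\ldots$, where $K_1=K$ and $K_2=\langle a^2,b\rangle$. Start from $\Gamma_0$. In \emph{round} $n\in\N$ we do the following.
\begin{enumerate}[1.]
\item For $i=1,\ldots,n+1$ in turn, check whether $K_i$ is non-cyclic and $K_i\not\preccurlyeq H_\sigma$ for all current $\sigma$. If so, apply Lemma \ref{absorb} with $F=K_i\cap N$ and with $V$ a finite generating set of $N$. Afterwards $K_i$ contains $N$.
\item If $g_n\ne1$, do the same with $F$ the normal closure of $g_n$ in $N$. This is allowed by Lemma \ref{big}.
\item If the node $\nu^{-1}(n+1)$ lies in $T$, add it using Lemma \ref{leaf}.
\end{enumerate}
Each time, $E$ is the set of non-trivial elements of length at most $n$ in $a$ and $b$. Each choice is fixed in advance as a function of the preceding steps.

Let $\Gamma_T$ be the direct limit, and $G_T$ its even subgroup. Both are torsion-free. By round 1 we have $G_T=K=\langle a^2,b\rangle$ and $\Gamma_T=\langle a,b\rangle$ in the limit, and we mark the groups by these pairs. By step 2, $G_T$ is simple. Whether a word of length at most $n$ is trivial is settled before round $n$ begins, so both marked groups depend continuously on $T$.

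Any relation in $\Gamma_T$ already holds at some stage. So (S1), (S4), and (S5) hold in $\Gamma_T$, and (S2) holds there for finitely generated $B$. In particular every $H_\sigma$ is a proper subgroup of $G_T$. Step 1 gives the following dichotomy.
\begin{enumerate}
\item[(D)] A finitely generated non-cyclic subgroup $B\le\Gamma_T$ either contains $G_T$ or satisfies $B\preccurlyeq H_\sigma$ for some $\sigma\in T$.
\end{enumerate}

\begin{lem} The set $\{a,b\}$ invariably generates $\Gamma_T$, but $G_T$ is not FIG.
\end{lem}
\begin{proof} For any $u,v\in\Gamma_0$, the subgroup $\langle a^u,b^v\rangle$ is non-cyclic at every stage, by (S5). It contains an odd element, so by Lemma \ref{big} step 1 makes it contain $N$. It therefore equals $\Gamma_T$. Since $T$ has nodes of every length, (S1) shows that any finitely many elements of $G_T$ have conjugates in a common proper subgroup $H_\sigma$.
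\end{proof}

\begin{lem} The group $G_T$ is IG if and only if $T$ is well-founded.
\end{lem}
\begin{proof} If $\beta$ is a branch, then $\bigcup_kH_{\beta|k}$ is conjugacy complete in $G_T$ by (S1). It is proper because $G_T$ is finitely generated.

Conversely, let $H$ be a proper conjugacy complete subgroup of $G_T$. It contains conjugates of $a^2$ and $b$, which generate a non-cyclic group by (S5). So $H$ is the union of finitely generated non-cyclic subgroups $B_1\le B_2\le\cdots$. By (D) and (S2), the set $\{\sigma\in T:B_i\preccurlyeq H_\sigma\}$ is non-empty and closed under $\wedge$. So it has a least element $\sigma_i$, and $\sigma_1\le\sigma_2\le\cdots$. If this sequence were eventually equal to some $\sigma$, then every element of $H$ would have a non-zero power conjugate into $H_\sigma$. But $H$ contains a conjugate of $r_\sigma$, so this contradicts (S4). Hence the $\sigma_i$ define a branch of $T$.
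\end{proof}

This completes the proofs of Theorems \ref{thmC} and \ref{thmB}.

\section{Describing the classes of FIG and IG groups}
\begin{proof}[Proof of Theorem \ref{thmA}] The upper bounds were noted in the introduction. Adding trivial generators maps $\G_2$ continuously into $\G_m$, so we may take $m=2$. The statement about IG then follows from Theorem \ref{thmC}.

For FIG, let $P$ be the set of arrays $z\in\{0,1\}^{\N\times\N}$ in which every row has only finitely many entries equal to $1$. This set is $\mathbf\Pi^0_3$-complete \cite[23.A]{Kechris}. List $\N\times\N$ as $(k_1,l_1),(k_2,l_2),\ldots$. Given $z$, run the construction of Section 4 with $U$ always a path, and with two changes. At the start of round $n$, if $z(k_n,l_n)=1$, discard all nodes of length at least $k_n$, together with their subgroups and elements; this leaves a stage. In step 3, always extend the path by one node. Let $G_z$ be the even subgroup of the limit, marked by $(a^2,b)$. As before, $z\mapsto G_z$ is continuous.

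Suppose that $z\in P$. For each $j$, from some round on the node of length $j$ is present and is never discarded. Its subgroup is proper in $G_z$ and contains conjugates of $g_1,\ldots,g_j$. So $G_z$ is not FIG.

Suppose that $z\notin P$, and let row $k$ be the first with infinitely many entries equal to $1$. From some round on, the node $\sigma$ of length $k-1$ is present and is never discarded. In infinitely many rounds it is the last node of $U$ during step 1. So every finitely generated non-cyclic subgroup $B\le G_z$ either equals $G_z$ or satisfies $B\preccurlyeq H_\sigma$. By (S4) and (S5), the set $\{a^2,b,r_\sigma\}$ invariably generates $G_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}] For (i) and (ii) we use the groups from Theorem \ref{thmC}.

(i) Both sets are coanalytic, since FIG is Borel and the other conditions quantify universally over subgroups. As $G_T$ is infinite and simple, the only finite index subgroups of $\Gamma_T$ are $\Gamma_T$ and $G_T$. So $T\mapsto\Gamma_T$ reduces well-foundedness to the first set, and $T\mapsto G_T$ reduces it to the second.

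(ii) Here $\mathcal B$ is given by an analytic set of normal subgroups of the free group of countable rank. The set of $T$ for which $G_T$ is a quotient of a member of $\mathcal B$ is analytic, and it contains only well-founded trees. Since well-foundedness is not analytic, some well-founded $T$ lies outside this set. Then $G_T$ is IG. The class of groups having no quotient isomorphic to $G_T$ contains $\mathcal B$. It is closed under all four operations, because $G_T$ is infinite and simple. It does not contain $G_T$.

(iii) Now let $G_T$ be as in Section 2. Being IG is a $\Pi^1_1$ condition on an algorithm for the word problem. There is a uniformly computable sequence of full trees $T_e$ for which $\{e:T_e\text{ is well-founded}\}$ is $\Pi^1_1$-complete \cite{Sacks}. Lemma \ref{effective} turns $e$ into an algorithm for the word problem of $G_{T_e}$, which proves the first claim. Suppose that every $G_{T_e}$ that is not IG had a hyperarithmetical proper conjugacy complete subgroup. By Kleene's theorem, $\Pi^1_1$ is closed under existential quantification over hyperarithmetical sets \cite[Ch.~III]{Sacks}. So $\{e:T_e\text{ has a branch}\}$ would also be $\Pi^1_1$, which is impossible.
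\end{proof}

\end{document}
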